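\documentclass[oneside]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{example}[dfn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newcommand\si{\sigma}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\K{\Bbbk}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cI{\mathcal{I}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Consistency of Twisted Generalized Weyl Algebras]
{A Short Proof of the Consistency Theorem for Twisted Generalized Weyl Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A twisted generalized Weyl algebra is built from a ring $R$, commuting
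automorphisms $\si_1,\ldots,\si_n$, central elements $t_1,\ldots,t_n$ and a
matrix of scalars. For regular $t_i$, Futorny and Hartwig proved by means of
the diamond lemma that $R$ embeds in this algebra exactly when two families of
consistency relations hold.

We give a short direct proof. Regarded as a function on $\Z^n$, each $t_i$ has
an explicit factorization $t_i=p_iq_i$, and the shift operators weighted by
$p_i$ and $q_i$ satisfy the defining relations of the algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Take an algebra $R$ over a commutative ring $\K$, with commuting automorphisms
$\si_1,\ldots,\si_n$ and central elements $t_1,\ldots,t_n$, and take units
$\mu_{ij}$ of $\K$. Mazorchuk and Turowska \cite{MT99} attached to such data a
$\Z^n$-graded algebra $\cA_\mu(R,\si,t)$, the \emph{twisted generalized Weyl
(TGW) algebra}; its definition is recalled in Section~\ref{sec:def}. Their
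construction extends the generalized Weyl algebras of Bavula \cite{B}, Jordan
\cite{J} and Rosenberg \cite{Ro}. For weight modules over TGW algebras see
\cite{MT99,MPT,Ha06}, for $\ast$-representations see \cite{MT02}, and for a
classification over polynomial rings see \cite{HR}.

The defining relations of a TGW algebra can force it to collapse, so one needs
to know when $R$ survives in it. The necessary condition \eqref{eq:binary} below
goes back to \cite{MT99,MT02}. Futorny and Hartwig showed that it is not
sufficient, found the missing condition \eqref{eq:ternary}, and proved the
following result.

\begin{thmA}[Futorny and Hartwig \cite{FH}]
Suppose given a commutative ring $\K$, a $\K$-algebra $R$, an integer $n\ge1$, a
group homomorphism $\si:\Z^n\to\Aut_\K(R)$, regular central elements
$t_1,\ldots,t_n$ of $R$, and units $\mu_{ij}\in\K^\times$ for $i\neq j$. The
following are equivalent:
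\begin{enumerate}[{\rm (a)}]
\item the canonical map $\rho:R\to\cA_\mu(R,\si,t)$ is injective;
\item in $R$ one has
\begin{alignat}{2}
\label{eq:binary}
\si_i\si_j(t_it_j)&=\mu_{ij}\mu_{ji}\,\si_i(t_i)\si_j(t_j)
 &\qquad&\text{for all distinct $i,j$,}\\
\label{eq:ternary}
t_j\,\si_i\si_k(t_j)&=\si_i(t_j)\si_k(t_j)
 &&\text{for all distinct $i,j,k$.}
\end{alignat}
\end{enumerate}
When {\rm(b)} holds, $\cA_\mu(R,\si,t)$ is therefore nonzero if and only if $R$
is nonzero. Furthermore, \eqref{eq:binary} does not imply \eqref{eq:ternary},
and \eqref{eq:ternary} does not imply \eqref{eq:binary}.
\end{thmA}

The substance of the theorem is (b)$\Rightarrow$(a). The proof in \cite{FH}
first makes the TGW construction into a functor, in order to replace $R$ by a
localized quotient. It then gives a second presentation of the resulting
algebra, and obtains a normal form from Bergman's diamond lemma for bimodules
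\cite{Be} by resolving four types of overlap ambiguities. Later papers such as
\cite{Ha18,HR} quote this result, and we know of no other proof of it.

The purpose of this paper is to replace that argument by one formula. We regard
$r\in R$ as the function $g\mapsto\si_g(r)$ on $\Z^n$, and put
\begin{equation}\label{eq:pq}
p_j(g)=t_j(g_1,\ldots,g_j,0,\ldots,0)\prod_{l<j}\mu_{lj}^{-g_l},
\qquad q_j=t_j/p_j .
\end{equation}
If $u_j$ denotes the shift in the $j$-th variable, then $u_jp_j$ and
$q_ju_j^{-1}$ satisfy the defining relations of the TGW construction. Checking
this takes a few lines and uses each of \eqref{eq:binary} and
\eqref{eq:ternary} once. No normal form, ambiguity resolution, functoriality or
induction is involved. The converse (a)$\Rightarrow$(b) comes from evaluating
two words in the generators in two ways each.

Several ingredients are borrowed. Inverting the $\si_g(t_i)$, and reading the
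consistency relations as conditions on ratios, are both from \cite{FH}.
Weighted shifts on a lattice are the usual form of weight modules and
$\ast$-representations of TGW algebras \cite{MT99,MT02,Ha06}. In degree one, the
realization of a generalized Weyl algebra inside a skew Laurent ring is
classical; see \cite{GRW} for TGW algebras of type $(A_1)^n$ and \cite{G} for
their Poisson analogues. Passing to functions on the group is the coinduction
device familiar from Shapiro's lemma. As far as we know, the factorization
\eqref{eq:pq} and its use to prove Theorem~A are new. No result from the
literature is used in the proofs.

The paper is organized as follows. Section~\ref{sec:def} contains the
definitions and the examples separating the two conditions. We prove necessity
in Section~\ref{sec:nec}, and in Section~\ref{sec:suff} we prove sufficiency and
deduce Theorem~A. Section~\ref{sec:emb}, which is not needed for Theorem~A,
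shows that the same formula embeds the whole TGW algebra in a skew group ring.

\subsection*{Notation and conventions}
Rings are associative with $1$, not necessarily commutative, and homomorphisms
preserve $1$. Ideals are two-sided. \emph{Regular} means not a zero divisor.
Indices run over $\{1,\ldots,n\}$, and $e_1,\ldots,e_n$ is the standard basis of
$\Z^n$. We write $\si_g$ for the image of $g=(g_1,\ldots,g_n)$ under $\si$, and
$\si_i=\si_{e_i}$.

\section{Definition of TGW algebras}\label{sec:def}

Throughout, $\K,R,n,\si,t,\mu$ are as in Theorem~A. The following definitions
are those of \cite{MT99,MPT,FH}.

\begin{dfn}[TGW construction]
Let $\cC=\cC_\mu(R,\si,t)$ be the ring obtained by freely adjoining to $R$
elements $X_1,Y_1,\ldots,X_n,Y_n$ and imposing, for $r\in R$ and $i\ne j$, the
relations
\begin{subequations}\label{eq:rels}
\begin{gather}
\label{eq:rel1} X_ir=\si_i(r)X_i,\qquad Y_ir=\si_i^{-1}(r)Y_i,\\
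\label{eq:rel2} Y_iX_i=t_i,\qquad X_iY_i=\si_i(t_i),\\
\label{eq:rel3} X_iY_j=\mu_{ij}Y_jX_i .
\end{gather}
\end{subequations}
It is $\Z^n$-graded, with $R$, $X_i$, $Y_i$ in degrees $0$, $e_i$, $-e_i$.
\end{dfn}

\begin{dfn}[TGW algebra]
Put $\cA_\mu(R,\si,t)=\cC/\cI$, where $\cI$ is the sum of the graded ideals of
$\cC$ whose component of degree $0$ vanishes. The map $\rho$ is the composite
$R\to\cC\to\cC/\cI$. Following \cite{FH}, we call $(R,\si,t)$
\emph{$\mu$-consistent} when $\rho$ is injective.
\end{dfn}

The image of $R$ lies in $\cC_0$, and $\cI\cap\cC_0=0$. Hence
\begin{equation}\label{eq:AC}
\text{$\rho$ is injective}\quad\Longleftrightarrow\quad
\text{$R\to\cC$ is injective.}
\end{equation}

\begin{example}\label{ex:indep}
Let $\K=\C$ and $n=3$.
\begin{enumerate}[{\rm (a)}]
\item Take $R=\C$, trivial $\si$, all $t_i=1$ and all $\mu_{ij}=2$. Then
\eqref{eq:ternary} holds and \eqref{eq:binary} fails.
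\item This is a specialization of \cite[Example~2.8]{FH}. Let $R$ be the ring
of functions $\Z^3\to\C$, with $\si_i(f)(g)=f(g+e_i)$. Take all $\mu_{ij}=1$,
and $t_j(g)=(-1)^{g_ig_k}$ whenever $\{i,j,k\}=\{1,2,3\}$. Then
$\si_j(t_j)=t_j$ and $\si_i(t_j)=(-1)^{g_k}t_j$, so both sides of
\eqref{eq:binary} equal $t_it_j$. At $g=0$ the two sides of
\eqref{eq:ternary} take the values $-1$ and $1$, so \eqref{eq:ternary} fails.
\end{enumerate}
\end{example}

\section{Necessity of the consistency relations}\label{sec:nec}

\begin{thm}\label{thm:nec}
If $R\to\cC$ is injective, then \eqref{eq:binary} and \eqref{eq:ternary} hold.
\end{thm}

\begin{proof}
View $R$ as a subring of $\cC$. For $i\ne j$, the relations \eqref{eq:rels} give
\[
\si_i(t_it_j)=(X_iY_j)(X_jY_i)=\mu_{ij}\mu_{ji}(Y_jX_i)(Y_iX_j)
=\mu_{ij}\mu_{ji}\,\si_j^{-1}\si_i(t_i)\,t_j .
\]
Applying $\si_j$ yields \eqref{eq:binary}.

For distinct $i,j,k$, put $W=X_iY_k=\mu_{ik}Y_kX_i$ and $c=\mu_{ij}\mu_{jk}$.
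Then
\begin{align*}
Y_jWX_j&=c^{-1}X_i(Y_jX_j)Y_k=c^{-1}\si_i(t_j)W,\\
X_jWY_j&=c\,\mu_{ik}Y_k(X_jY_j)X_i=c\,\si_k^{-1}\si_j(t_j)W,
\end{align*}
and therefore
\[
t_j\,\si_i\si_k^{-1}(t_j)\,W=t_jWt_j=Y_j(X_jWY_j)X_j
=\si_k^{-1}(t_j)\,\si_i(t_j)\,W .
\]
We may cancel $W$, because $W\cdot X_kY_i=\si_i(t_it_k)$ is a regular element of
$R$. Applying $\si_k$ then yields \eqref{eq:ternary}.
\end{proof}

\section{$\mu$-Consistency}\label{sec:suff}

The elements $\si_g(t_i)$ are central and regular, so inverting them gives a
ring $S\supseteq R$. Let $F$ be the ring of all functions $\Z^n\to S$, with
pointwise operations. We identify $R$ with a subring of $F$ by setting
\[
r(g)=\si_g(r)\qquad(r\in R,\ g\in\Z^n).
\]
This map is injective because $r(0)=r$, and it sends scalars to constant
functions. The action $\si$ extends to $F$ by translation:
$\si_h(f)(g)=f(g+h)$.

Let $U$ be the abelian group of central units of $F$. It contains the $t_i$, and
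it has endomorphisms
\[
\partial_if=f/\si_i^{-1}(f),\qquad\text{that is,}\quad
(\partial_if)(g)=f(g)/f(g-e_i).
\]
After applying $\si_i^{-1}\si_j^{-1}$ to \eqref{eq:binary} and $\si_i^{-1}$ to
\eqref{eq:ternary}, these two relations read
\begin{gather}
\label{eq:binary2}
\partial_jt_i\cdot\partial_it_j=\mu_{ij}\mu_{ji},\\
\label{eq:ternary2}
\si_k(\partial_it_j)=\partial_it_j .
\end{gather}
The second says that the function $\partial_it_j$ depends only on $g_i$ and
$g_j$.

\begin{lem}\label{lem:factor}
Assume \eqref{eq:binary} and \eqref{eq:ternary}. Then the elements
$p_j,q_j\in U$ defined in \eqref{eq:pq} satisfy
\begin{equation}\label{eq:key}
\partial_jp_i\cdot\partial_iq_j=\mu_{ij}\qquad\text{for all $i\neq j$.}
\end{equation}
\end{lem}

\begin{proof}
Let $i<j$. Since $p_i$ does not depend on $g_j$, we have $\partial_jp_i=1$. By
\eqref{eq:pq} and \eqref{eq:ternary2},
\[
(\partial_ip_j)(g)=\mu_{ij}^{-1}(\partial_it_j)(g_1,\ldots,g_j,0,\ldots,0)
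=\mu_{ij}^{-1}(\partial_it_j)(g),
\]
so $\partial_iq_j=\mu_{ij}$. This proves \eqref{eq:key} for the pair $(i,j)$. It
follows for the pair $(j,i)$ as well, since by \eqref{eq:binary2}
\[
(\partial_jp_i\cdot\partial_iq_j)(\partial_ip_j\cdot\partial_jq_i)
=\partial_jt_i\cdot\partial_it_j=\mu_{ij}\mu_{ji}. \qedhere
\]
\end{proof}

Let $F\rtimes\Z^n$ be the skew group ring. Thus it is the ring of Laurent
polynomials over $F$ in commuting variables $u_1,\ldots,u_n$, with
$u_if=\si_i(f)u_i$ for $f\in F$.

\begin{thm}\label{thm:suff}
Assume \eqref{eq:binary} and \eqref{eq:ternary}. Then the inclusion
$R\subseteq F$ extends to a ring homomorphism
\[
\pi:\cC\to F\rtimes\Z^n,\qquad X_i\mapsto u_ip_i,\quad Y_i\mapsto q_iu_i^{-1}.
\]
In particular, $R\to\cC$ is injective.
\end{thm}

\begin{proof}
Put $x_i=u_ip_i$ and $y_i=q_iu_i^{-1}$. These elements satisfy \eqref{eq:rel1}
because $p_i$ and $q_i$ are central in $F$. They satisfy \eqref{eq:rel2} because
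$y_ix_i=q_ip_i=t_i$ and $x_iy_i=u_it_iu_i^{-1}=\si_i(t_i)$. For $i\neq j$,
\[
x_iy_j=u_i\,p_iq_j\,u_j^{-1},\qquad
y_jx_i=q_ju_i\,u_j^{-1}p_i=u_i\,\si_i^{-1}(q_j)\,\si_j^{-1}(p_i)\,u_j^{-1},
\]
so \eqref{eq:rel3} is exactly \eqref{eq:key}. Hence $\pi$ exists. The composite
$R\to\cC\to F\rtimes\Z^n$ is injective, and so is its first factor.
\end{proof}

\begin{proof}[Proof of Theorem~A]
In view of \eqref{eq:AC}, Theorem~\ref{thm:nec} gives (a)$\Rightarrow$(b) and
Theorem~\ref{thm:suff} gives (b)$\Rightarrow$(a). Under these conditions
$\cA_\mu(R,\si,t)$ contains $R$ as a subring with the same identity, so one is
zero exactly when the other is. The independence of \eqref{eq:binary} and
\eqref{eq:ternary} is shown by Example~\ref{ex:indep}.
\end{proof}

\section{Skew group ring embeddings}\label{sec:emb}

In \cite[Section~7]{FH}, consistent TGW algebras are embedded in crossed
products twisted by a $2$-cocycle. Over the larger coefficient ring $F$ no
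cocycle is needed.

\begin{cor}
If $(R,\si,t)$ is $\mu$-consistent, then $\pi$ induces a graded embedding of
$\cA_\mu(R,\si,t)$ in $F\rtimes\Z^n$.
\end{cor}

\begin{proof}
We first recall why $\cC_0=R$. By \eqref{eq:rels}, $\cC$ is spanned as a left
$R$-module by words $Y_{i_1}\cdots Y_{i_a}X_{j_1}\cdots X_{j_b}$. In a nonempty
such word of degree $0$, we can move $Y_{i_a}$ to the right until it meets the
first $X_{i_a}$, and replace the pair by $t_{i_a}$. The result is an
$R$-multiple of a shorter word of the same kind, so $\cC_0=R$ by induction.

Give $u_i$ degree $e_i$ and $F$ degree $0$. Then $\pi$ is graded and is
injective on $\cC_0$, so $\ker\pi\subseteq\cI$. Conversely, let $z\in\cI$ be
homogeneous of degree $g$, and let $w$ be a word of degree $-g$ in the $X_i$ and
$Y_i$. Then $zw\in\cI\cap\cC_0=0$. Since $\pi(w)$ is invertible, $\pi(z)=0$.
Thus $\ker\pi=\cI$.
\end{proof}

\end{document}
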